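# Below the critical exponent: optimal remainder terms in the isoperimetric inequality on the Hamming cube

Claude

*Autonomous unpublished manuscript*

**Abstract.** The inequality $\mathbf E h_A^\beta\ge |A|(\log_2(1/|A|))^\beta$ for $|A|\le \frac12$ is known for all $\beta\ge\frac12$. We show that in dimension $n$ the least admissible exponent is $\frac12-\log(2/\sqrt\pi)/\log n+O(\log^{-2}n)$. This follows from dimension-free remainder terms at $\beta=\frac12$, one of which has the optimal constant. We also prove stability of optimal order, determine the isoperimetric profile exactly for all measures close to 1, and find the asymptotically optimal constant in the Kahn–Park partition inequality.

## 1. Introduction

For $z\in A\subset\{0,1\}^n$, let $h_A(z)$ be the number of neighbours of $z$ outside $A$, and put $h_A=0$ off $A$. Let $|A|=\mathbf P(A)$ be the uniform measure. The symbols $\mathbf P_A,\mathbf E_A$ denote conditioning on $A$. Write

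$$T(A)=\mathbf E\sqrt{h_A},\qquad k(x)=\log_2\frac1x,\qquad L(x)=x\sqrt{k(x)},\qquad G=\sqrt2\,I,\qquad \gamma_0=\frac{\sqrt\pi}2,$$

where $I=\varphi\circ\Phi^{-1}$ is the Gaussian isoperimetric profile. Put $x^*=\min(x,1-x)$. The letters $c,C$ denote positive absolute constants.

### Previous results

The inequality

$$\mathbf E h_A^\beta\ge |A|\,k(|A|)^\beta\qquad(0<|A|\le\tfrac12)\tag{1}$$

is an equality for subcubes, and it gets stronger as $\beta$ decreases. For $\beta=1$ it is the classical edge-isoperimetric inequality. Talagrand [T] proved it for $\beta=\frac12$ up to a constant factor. Following work of Kahn and Park [KP], it was proved

- for $\beta\ge\log_2(3/2)$ by Beltran, Ivanisvili and Madrid [BIM];
- for $\beta\ge0.50057$ by Durcik, Ivanisvili and Roos [DIR];
- for $\beta\ge\frac12$ by Durcik, Ivanisvili, Roos and Xie [DIRX].

The last result is, to my knowledge, the best known. No fixed $\beta<\frac12$ works in all dimensions. For large sets, [DIR, Remark 3.7] gives $T(A)\ge G(|A|)-O(1-|A|)$, and [DIRX, Remark 2.2] asks for the sharp behaviour.

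### New results

Let $\beta_n$ be the infimum of the $\beta>0$ for which (1) holds in dimension $n$.

**Theorem 1.** For every $n$ we have $\beta_n<\frac12$, and

$$\beta_n=\frac12-\frac{\log(2/\sqrt\pi)}{\log n}+O\Big(\frac1{\log^2n}\Big).$$

This follows from a dimension-free theorem. Put

$$k=k(|A|),\qquad \Delta(A)=\mathbf E_A\sqrt{h_A}-\sqrt k,\qquad \delta=\min_{S\text{ subcube}}\frac{|A\triangle S|}{|A|}.$$

The theorem of [DIRX] says that $\Delta(A)\ge0$.

**Theorem 2.** There are absolute constants $c,K>0$ such that, for all $n$ and all $A$ with $0<|A|\le\frac12$:

(a) $\Delta(A)\ge c\,\mathbf E_A\big|\sqrt{h_A}-\sqrt k\big|$;

(b) $\Delta(A)\ge c\,\delta\big(\sqrt{k+\log(e/\delta)}-\sqrt k\big)$;

(c) $\Delta(A)\ge\big(1-\frac{\sqrt\pi}2\big)\,\mathbf E_A\big(\sqrt{h_A}-\sqrt k-K\big)_+$.

In particular, subcubes are the only sets with $\Delta(A)=0$. The order of (b) is optimal jointly in $k$ and $\delta$. The constant $1-\sqrt\pi/2$ in (c) cannot be increased, whatever $K$ is.

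**Theorem 3.** There is $x_*<1$ such that $T(A)>\sqrt2\,I(|A|)$ whenever $x_*\le|A|<1$. For every dyadic rational $x\in[x_*,1)$,

$$\inf_n\ \inf_{|A|=x}\mathbf E\sqrt{h_A}=\sqrt2\,I(x).$$

Let $M_n$ be the least number such that $|\nabla(A,A')|+M_n|W|\ge\frac12$ for every partition $(A,A',W)$ of $\{0,1\}^n$ with $|A|=\frac12$. Here $|\nabla(A,A')|$ is $2^{-n}$ times the number of edges between $A$ and $A'$. Kahn and Park conjectured that $M_n=O(\sqrt n)$, and [DIRX] proved $M_n\le\sqrt n$.

**Corollary 4.** $\sqrt{\pi n/8}\le M_n\le\sqrt{\pi n/8}+O(\sqrt{\log n})$.

The main tool is that, on shifted sets, every functional $\mathbf E\phi(h_A)$ is linear in the martingale increments of $\mathbf 1_A$, and the sizes of these increments form a supermartingale.

Theorems 1 and 2 and Corollary 4 use the computer-assisted theorem of [DIRX] as an input. Theorem 3 does not. No new computer verification is needed. The constants $c,K,x_*$ are not computed.

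## 2. Quoted results

**(A)** By [DIRX, §2], every set $A$ satisfies $T(A)\ge B(|A|)$. Here $B$ is the continuous function equal to $L$ on $[0,\frac14]$, to $Q$ on $[\frac14,\frac12]$ and to $J$ on $[\frac12,1]$, where

$$Q(x)=2x(1-x)\big(1+\kappa(x-\tfrac12)\big),\qquad \kappa=\tfrac43(3-2\sqrt2)<0.23,$$

$$J(x)=\frac{I(\frac{32}{29}(1-x))}{2I(\frac{16}{29})}.$$

The product $-JJ''$ is a constant in $[1.945,1.946]$. Also $Q>L$ on $(\frac14,\frac12)$: the proof of [DIR, Lemma 5.9] shows that $L-Q$ is strictly convex there, and it vanishes at the endpoints.

**(B)** By [BIM, Lemma 2.2], if $0\le x-u\le x+u\le\frac12$, then

$$\sqrt{L(x+u)^2+4u^2}+L(x-u)\ge2L(x).$$

**(C)** By [S], the function $\lambda=\varphi/(1-\Phi)$ satisfies $0<\lambda'<1$ and $\lambda''>0$ on $\mathbb R$.

Put $\gamma(x)=L(x)/G(x)$.

**Lemma 5.**

(i) $G(x)/(xk(x))$ is strictly increasing on $(0,1)$, and $\log G(x)$ is concave in $\log x$.

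(ii) $G(x)/(x(1-x))$ is decreasing on $(0,\frac12]$.

(iii) $\frac12<\gamma(x)<\gamma(\frac12)=\gamma_0$ for $0<x<\frac12$.

*Proof.* Write $x=1-\Phi(t)=e^{-y}$, so that $I(x)/x=\lambda(t)$. Then $d\lambda/dy=\lambda-t$ is strictly decreasing. So $\lambda$ is strictly concave in $y$, and it vanishes at $y=0$. This gives (i). Part (ii) follows from $I(x)/(x(1-x))=\lambda(t)+\lambda(-t)$. Finally, $d(\lambda^2)/dy=2\lambda'$ is strictly increasing and less than 2, and $\gamma^2=y/(2\lambda^2\log2)$. This gives (iii). ∎

By (i) and (iii), $J(1-q)\ge\gamma_0G(q)>L(q)$ for $0<q<\frac12$. Hence every set $A$ satisfies

$$T(A)\ge L(|A|^*),\qquad T(A)\ge b(|A|),\quad\text{where } b(x)=x\min\{\sqrt{k(x)},k(x)\}.\tag{2}$$

The function $b$ is strictly concave.

We also use that $G$ is symmetric and concave, that $G(x)\ge x^*$, and that $GG''=-2$. Concavity gives $G(x+s)\ge(1-|s|/u)G(x)$ for $|s|\le u\le x^*$. Therefore

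$$D(x,u):=2G(x)-G(x-u)-G(x+u)=\int_{-u}^u\frac{2(u-|s|)}{G(x+s)}\,ds\le\frac{4u^2}{G(x)}.\tag{3}$$

## 3. Shifted sets

We use the classical compressions. Let $\sigma$ be either the flip of a coordinate $i$, with $H=\{z_i=1\}$, or the transposition of two coordinates $i<j$, with $H=\{z_i>z_j\}$. The set $A^\sigma$ is obtained from $A$ by replacing $\sigma z$ with $z$ whenever $z\in H\setminus A$ and $\sigma z\in A$.

**Lemma 6.** If $\phi$ is concave and nondecreasing, compression does not increase $\sum_{z\in A}\phi(h_A(z))$.

*Proof.* Fixed points of $\sigma$ keep their contribution. Let $z\in H$. Its neighbours other than $\sigma z$ lie in $H$ or are fixed by $\sigma$. Among these neighbours $y$, let $X$ consist of those with $y\notin A$, and $Y$ of those with $\sigma y\notin A$. Compression replaces $X,Y$ by $X\cap Y$, $X\cup Y$.

If both $z$ and $\sigma z$ lie in $A$, the claim for this pair follows from concavity. If exactly one does, it follows from monotonicity. ∎

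Each nontrivial compression increases $\sum_{z\in A}\sum_i(n+1-i)z_i$. So finitely many compressions lead to a *shifted* set, one that is closed under changing a 0 to a 1 and under exchanging a 1 with an earlier 0. Sections of shifted sets are shifted.

Let $A$ be shifted. Call $i$ *pivotal* at $z$ if $z\in A$ and flipping $z_i$ leaves $A$. By shiftedness, **the pivotal coordinates are the positions of the first $h_A(z)$ ones of $z$**.

Let $\mathcal F_i$ be generated by $z_1,\dots,z_i$, and let $A^{(i)}$ be the section of $A$ obtained by fixing these coordinates. Put

$$N_i=z_1+\dots+z_i,\qquad \epsilon_i=2z_i-1,\qquad x_i=|A^{(i)}|=x_{i-1}+\epsilon_iu_i.$$

Then $u_i=\mathbf E[\mathbf 1_A\epsilon_i\mid\mathcal F_{i-1}]=\mathbf P(i\text{ is pivotal}\mid\mathcal F_{i-1})$. Set $u_i=0$ for $i>n$. For any $\phi$ with $\phi(0)=0$ we obtain

$$\mathbf E\phi(h_A)=\mathbf E\sum_i\big(\phi(N_{i-1}+1)-\phi(N_{i-1})\big)u_i.\tag{4}$$

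Shiftedness also gives $\mathbf E[\mathbf 1_A(\epsilon_i-\epsilon_{i+1})\mid\mathcal F_{i-1}]\ge0$, that is,

$$\mathbf E[u_{i+1}\mid\mathcal F_{i-1}]\le u_i.\tag{5}$$

Write $x=|A|$ and $u=u(A)=u_1$. The sections $A_0\subset A_1$ in the first coordinate have measures $x-u$ and $x+u$. They satisfy

$$h_A(0,\cdot)=h_{A_0},\qquad h_A(1,\cdot)=h_{A_1}+\mathbf 1_{A_1\setminus A_0},\qquad h_{A_1}=0\text{ on }A_0.\tag{6}$$

For integers $j\ge0$ define

$$\Lambda_j(A)=\mathbf E\big[\sqrt{j+h_A}-\sqrt j\,\big],\qquad v(A)=\mathbf P(h_A>0),\qquad T_j=\Lambda_j+\sqrt j\,v.$$

By (6), $v(A)=u+\frac12v(A_0)$ and $v(A_1)\le2u$, and

$$2T_j(A)=T_j(A_0)+T_{j+1}(A_1)+\sqrt{j+1}\,\big(2u-v(A_1)\big).\tag{7}$$

**Lemma 7.** For every set $A$, with $y=|A|^*$, we have $\Lambda_j(A)\ge\frac y\pi\big(\sqrt{j+k(y)}-\sqrt j\big)$.

*Proof.* We may assume that $A$ is shifted. The function $F_j(p,u)=\sqrt{p^2+ju^2}-\sqrt j\,u$ is jointly convex, and it is nonincreasing in $u$. We show $\Lambda_j(A)\ge F_j(G(x)/2,u)$ by induction on $n$. This is trivial if $x\in\{0,1\}$.

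Otherwise let $p=\frac14(G(x-u)+G(x+u))$. By (3), $p^2+u^2\ge G(x)^2/4$. By (5), $u(A_0)+u(A_1)\le2u$. Using (4) and $\Lambda_j\ge\Lambda_{j+1}$, we get

$$\begin{aligned}\Lambda_j(A)&\ge(\sqrt{j+1}-\sqrt j)u+\tfrac12\Lambda_{j+1}(A_0)+\tfrac12\Lambda_{j+1}(A_1)\\&\ge(\sqrt{j+1}-\sqrt j)u+F_{j+1}(p,u)\ \ge\ F_j(G(x)/2,u).\end{aligned}$$

Now use $u\le y$, $G(x)/2\ge L(y)/\sqrt\pi$, and concavity of the square root. ∎

## 4. The Gaussian bound and Theorem 3

Let $0<x<1$ and $0\le u\le x^*$. Abbreviate $G=G(x)$ and $G_\pm=G(x\pm u)$. For $\theta\in[0,\pi/2]$ put

$$\Gamma(\theta)=u\sin\theta+\tfrac12G_+\cos\theta+\tfrac12G_--G.$$

The maximum is attained at $\tan\theta^*=2u/G_+$ and equals $\Gamma^*=\frac12\sqrt{G_+^2+4u^2}+\frac12G_--G$.

**Lemma 8.** There is $\theta$ with $\sin\theta\le6u/G$ such that

$$\Gamma(\theta)\ge-\frac{Cu^3}{xG},\qquad\text{and}\qquad\Gamma(\theta)\ge\frac{cu^3}{(1-x)G}\quad\text{if }x\ge\tfrac78.$$

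*Proof.* We may assume $u>0$. We first prove both bounds for $\Gamma^*$. We have

$$2\Gamma^*=\frac{4u^2}{\sqrt{G_+^2+4u^2}+G_+}-D(x,u).$$

Let $x\le\frac34$. If $u\ge x/8$, the first bound follows from (3). Otherwise $u/G$ and $|G(x+s)/G-1|$ are at most $3u/x$ for $|s|\le u$. Both terms above then equal $(2u^2/G)(1+O(u/x))$, and the first bound follows again.

Let $x\ge\frac34$, so that $x-u\ge\frac12$. We follow the computation in [DIR, Proposition 3.3], which is modelled on [B]. For $0\le s\le u$ put

$$F(s)=G(x+s)^2+4s^2-(2G-G(x-s))^2.$$

Then $F(0)=F'(0)=0$ and

$$F''(s)=2\big(G'(x+s)^2-G'(x-s)^2\big)+8\big(1-G/G(x-s)\big).$$

Both terms are nonnegative. Thus $F(u)\ge0$, and factoring the difference of squares gives $\Gamma^*\ge cF(u)/G\ge0$.

On $[\frac34,1)$ we have $(G'^2)'(y)=4\Phi^{-1}(y)/I(y)\ge c/(1-y)$. So for $x\ge\frac78$ we get $F''(s)\ge cs/(1-x)$, which gives the second bound.

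If $\sin\theta^*\le6u/G$, take $\theta=\theta^*$. Otherwise take $\sin\theta=6u/G$. Then

$$G_+(1-\cos\theta)\le\tfrac12G_+\tan\theta\sin\theta\le u\sin\theta.$$

Hence $2\Gamma(\theta)\ge u\sin\theta-D(x,u)\ge2u^2/G$, which implies both bounds. ∎

**Lemma 9.** For shifted $A$ of measure $x$ and all $j\ge0$,

$$T_j(A)\ge\sqrt{G(x)^2+jv(A)^2}-\frac{C_1\,x\log(1/x)}{\sqrt{j+1}},$$

where $C_1$ is an absolute constant.

*Proof.* Induct on $n$. We may assume $0<x<1$. Write $v=v(A)$ and $\mathcal H(x)=x\log(1/x)$. The induction hypothesis, (7) and the triangle inequality in $\mathbb R^2$ give

$$T_j(A)\ge\sqrt{(G+\Gamma^*)^2+jv^2}-\frac{C_1\big(\mathcal H(x-u)+\mathcal H(x+u)\big)}{2\sqrt{j+1}}.$$

By convexity, the square root is at least $\sqrt{G^2+jv^2}+\Gamma^*G/\sqrt{G^2+jv^2}$. Since $G,v\ge u$, Lemma 8 bounds the last term below by $-Cu^2/(x\sqrt{j+1})$. On the other hand,

$$\mathcal H(x)-\tfrac12\big(\mathcal H(x-u)+\mathcal H(x+u)\big)\ge u^2/(2x).$$

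So $C_1=2C$ works. ∎

The error in Lemma 9 is small once many ones have been revealed. We therefore apply it at a stopping time.

Let $A$ be shifted with $0<|A|<1$. Put

$$q_i=1-x_i,\qquad d_i=u_i/q_{i-1}\in[0,1],\qquad V_i=d_1^2+\dots+d_i^2.$$

Fix $\ell>0$ with $q_0e^\ell<1$. Let $\tau$ be the first $i$ such that $|\log(q_i/q_0)|\ge\ell$ or $V_i\ge\ell$. Then $1\le\tau\le n$ and $V_\tau\le\ell+1$. Also $0<x_{i-1}<1$ for $i\le\tau$.

For such $i$, let $\theta_i$ and $\Gamma_i=\Gamma(\theta_i)$ be given by Lemma 8 at $(x_{i-1},u_i)$. Put $r_i=\prod_{l\le i,\ z_l=1}\cos\theta_l$.

**Lemma 10.**

$$T(A)-G(|A|)\ge\mathbf E\sum_{i\le\tau}\Big(r_{i-1}\Gamma_i-C(\ell^{-1}+\ell^{-3})\frac{u_i^3}{q_{i-1}^2}\Big).$$

*Proof. Step 1: iterating the two-point inequality.* Put $s_i=\sqrt{N_i(1-r_i^2)}$ and

$$Y_i=T_{N_i}(A^{(i)})-s_i\,v(A^{(i)})-r_iG(x_i).$$

Condition on $\mathcal F_{i-1}$, with $i\le\tau$. Write $E,j,r,s$ for $A^{(i-1)},N_{i-1},r_{i-1},s_{i-1}$. Let $s'$ be the value of $s_i$ when $z_i=1$. By Cauchy–Schwarz,

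$$s+r\sin\theta_i\le s'\le\sqrt{j+1}.$$

So (7) gives

$$T_j(E)-sv(E)\ge\tfrac12\big[T_j(E_0)-sv(E_0)\big]+\tfrac12\big[T_{j+1}(E_1)-s'v(E_1)\big]+ru_i\sin\theta_i.$$

This says that $Y_{i-1}\ge\mathbf E[Y_i\mid\mathcal F_{i-1}]+r_{i-1}\Gamma_i$.

We have $Y_0=T(A)-G(|A|)$. Lemma 9, Cauchy–Schwarz and $x\log(1/x)\le1-x$ give $Y_\tau\ge-C_1q_\tau/\sqrt{N_\tau+1}$. The density of $\mathbf P_{A^c}$ on $\mathcal F_i$ is $q_i/q_0$. So it remains to prove

$$\mathbf E_{A^c}(N_\tau+1)^{-1/2}\le C(\ell^{-1}+\ell^{-3})\,\mathbf E_{A^c}\sum_{i\le\tau}d_i^3.\tag{8}$$

*Step 2: proof of (8).* Work under $\mathbf P_{A^c}$, and let $\mathbf E'$ denote conditional expectation given $\mathcal F_{i-1}$. The ratio $q_i/q_{i-1}$ equals $1\pm d_i$ with probabilities $(1\pm d_i)/2$. The minus sign corresponds to $z_i=1$.

The logarithm of this ratio has conditional mean in $[0,d_i^2]$, and its centred version $\xi_i$ satisfies $\mathbf E'|\xi_i|^3\le Cd_i^3$. Put $X_i=\xi_1+\dots+\xi_i$ and $Z_i=X_i^2+V_i$. Taylor's formula gives

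$$\mathbf E'Z_i^{3/2}\le Z_{i-1}^{3/2}+C\big(Z_{i-1}^{1/2}d_i^2+d_i^3\big).$$

Let $n_i=1+\#\{l\le i:\ z_l=1\text{ or }d_l\ge\frac12\}$. The event $n_i>n_{i-1}$ has conditional probability at least $\frac14$. Since $Z_{i-1}\le2Z_i+2\xi_i^2$,

$$\mathbf E'\big[Z_i^{3/2}\mathbf 1_{n_i>n_{i-1}}\big]\ge cZ_{i-1}^{3/2}-Cd_i^3.$$

With $\rho=(Z_{i-1}/n_{i-1})^{1/2}$, the last two displays yield

$$\mathbf E'\frac{Z_i^{3/2}}{\sqrt{n_i}}-\frac{Z_{i-1}^{3/2}}{\sqrt{n_{i-1}}}\le C(\rho d_i^2+d_i^3)-c\rho^3\le C'd_i^3.$$

Sum this up to $\tau$. We have $|X_\tau|+V_\tau\ge\ell$, so $Z_\tau\ge\frac14\min(\ell,\ell^2)$. Also

$$n_\tau\le N_\tau+1+4V_\tau\le(4\ell+5)(N_\tau+1).$$

These estimates give (8). ∎

**Proof of Theorem 3.** By Lemma 6 we may assume that $A$ is shifted. Take $\ell=\frac12\log(1/q_0)$, which is large when $x_*$ is close to 1.

For $i\le\tau$ we have $e^{-3\ell}<q_{i-1}<e^{-\ell}$, so $G(x_{i-1})\asymp q_{i-1}\sqrt\ell$. Therefore $\sin^2\theta_i\le Cd_i^2/\ell$. Since $V_\tau\le\ell+1$, it follows that $r_{i-1}\ge c$. Lemmas 8 and 10 now give

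$$T(A)-G(|A|)\ge\big(c\ell^{-1/2}-C\ell^{-1}\big)\,\mathbf E\sum_{i\le\tau}\frac{u_i^3}{q_{i-1}^2}.$$

This is positive for large $\ell$, because $u_1>0$ by (5).

For the matching upper bound, fix any dyadic $x\in(0,1)$ and let $n\to\infty$. Choose $m$ with $\mathbf P(N_n\ge m)\le x<\mathbf P(N_n\ge m-1)$, and put $l=\lceil\log n\rceil$. In $\{0,1\}^{n+l}$ consider

$$\{N_n\ge m\}\cup\big(\{N_n=m-1\}\times F\big).$$

Choose $F\subset\{0,1\}^l$ as large as possible subject to this set having measure at most $x$.

By the local central limit theorem, this set has $v\le(2+o(1))I(x)/\sqrt n$. Its boundary function is at most $m+l\sim n/2$. Adding points of total measure $o(n^{-1/2})$ makes the measure exactly $x$ and increases $T$ by $o(1)$. We obtain sets with

$$|A|=x,\qquad T(A)\le G(x)+o(1),\qquad v(A)=o(1).\tag{9}$$

This completes the proof. ∎

We need one more consequence of Lemma 10.

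**Lemma 11.** If $A$ is shifted and $x=|A|\in[\varepsilon,1-\varepsilon]$, then for every $m\ge1$,

$$T(A)\ge G(x)-C_\varepsilon\big(8^mu_1^3+\mathbf Eu_m\big).$$

*Proof.* Take $\ell=\varepsilon/2$. Before time $\tau$, the martingale $x_i$ stays in a compact subset of $(0,1)$ depending only on $\varepsilon$. Hence

$$T(A)\ge G(x)-C_\varepsilon\mathbf E\sum_{i\le\tau}u_i^3.$$

For $i<m$, use $u_i\le2^{i-1}\mathbf Eu_i\le2^{i-1}u_1$.

For $i\ge m$, the variable $R_i=2-\sum_{m\le l\le\min(i,\tau)}u_l^2$ is nonnegative and $\mathcal F_{i-1}$-measurable. By (5),

$$\mathbf E[u_i^3\mathbf 1_{i\le\tau}]\le\mathbf E[R_{i-1}u_i]-\mathbf E[R_iu_{i+1}].$$

These terms sum to at most $2\mathbf Eu_m$. ∎

## 5. Proof of Theorem 2(a)

In the next three lemmas $A$ is shifted and nonempty, $x=|A|$, $k=k(x)$ and $u=u(A)$.

**Lemma 12.** For each $\eta\in(0,1)$ there are $c_\eta>0$ and $x_\eta\in(0,\frac14)$ such that, if $x\le x_\eta$ and $u\le(1-\eta)x$, then

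$$\mathbf E_A\Big[\gamma_0\sqrt{h_A}+(1-\gamma_0)\sqrt{\min(h_A,k)}\Big]\ge(1+c_\eta)\sqrt k.$$

*Proof.* Work under $\mathbf P_A$. The conditional probability that $i$ is pivotal is $e_i=u_i/x_{i-1}$. By (5), $(e_i)$ is a nonnegative supermartingale. By the maximal inequality, the event $\{\max_ie_i\le1-\eta/2\}$ has probability at least $\eta/2$.

We have $\sum_i\log_2(1+\epsilon_ie_i)=k$. The conditional mean of the $i$th term is $\psi(e_i)$, where

$$\psi(e)=\sum_{j\ge1}\frac{e^{2j}}{2j(2j-1)\log2},\qquad\psi(1)=1.$$

Its conditional variance is at most $C\psi(e_i)$. Thus $\sum_i\psi(e_i)$ has mean $k$ and variance at most $Ck$.

Define predictable weights by $p_i=\psi(e_i)/k$ if $\sum_{l\le i}\psi(e_l)\le k$, and $p_i=0$ otherwise. Then

$$p_i\le1/k,\qquad\sum_ip_i\le1,\qquad\mathbf E_A\sum_ip_i\ge1-Ck^{-1/2}.$$

The first two bounds imply

$$\sqrt{h_A}\ge\sum_{i\text{ pivotal}}\sqrt{p_i},\qquad\sqrt{\min(h_A,k)}\ge\sqrt k\sum_{i\text{ pivotal}}p_i.$$

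So the expectation in the lemma is at least

$$\sqrt k\ \mathbf E_A\sum_{i:\,p_i>0}p_i\Big(\gamma_0\frac{e_i}{\sqrt{\psi(e_i)}}+(1-\gamma_0)e_i\Big).$$

The series gives $\psi(e)/e^2\le1-(1-\frac1{2\log2})(1-e^2)$. Hence $e/\sqrt{\psi(e)}\ge1+0.139(1-e)$, and the bracket is at least $1+0.009(1-e_i)$. The last display is therefore at least $\sqrt k\,(1+0.009\eta^2/4-Ck^{-1/2})$. ∎

By (6), Minkowski's inequality, and the bound $\sqrt{h+1}\ge1+(\sqrt2-1)\sqrt h$ for integers $h\ge0$, we have the recursion of [KP]:

$$2T(A)\ge T(A_0)+\max\Big\{\sqrt{T(A_1)^2+4u^2},\ 2u+(\sqrt2-1)T(A_1)\Big\}.\tag{10}$$

**Lemma 13.** For each $\eta\in(0,1)$ there is $\eta_0\in(0,\eta)$ such that, if $x\le\frac12+\eta_0$ and $u\le(1-\eta)x$, then $T(A)\ge(1+\eta_0)L(x)$.

*Proof.* Otherwise there is a sequence of such sets with $\limsup T(A)/L(|A|)\le1$ whose parameters converge to some $(x,u)$ with $x\le\frac12$.

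Lemma 12 excludes $x=0$. Lemma 11 with $m=1$ excludes $u=0$, because $G(x)>L(x)$. Fact (A) excludes $\frac14<x<\frac12$. So $0<u<x$, and three cases remain. In each we show that the right side of (10), bounded below by (A), has limit greater than $2L(x)$.

*Case $x\le\frac14$.* It suffices to show that (B) is strict. Put $e=u/x$. Then (B) reads $\mathbf E\sqrt{k+Y}\ge\sqrt k$, where $Y$ takes the values

$$\Big(\frac{2e}{1+e}\Big)^2-\log_2(1+e)\qquad\text{and}\qquad-\log_2(1-e)$$

with probabilities $(1+e)/2$ and $(1-e)/2$. If $Y$ is constant, it is positive and we are done. Otherwise apply (B) at $k'=1+\log_2(1+e)<2\le k$. The strict Minkowski inequality gives

$$\mathbf E\sqrt{k+Y}>\Big(k-k'+\big(\mathbf E\sqrt{k'+Y}\big)^2\Big)^{1/2}\ge\sqrt k.$$

*Case $x=\frac12$, $u\ge\frac14$.* With $y=\frac12-u\in(0,\frac14]$,

$$L(y)+2u+(\sqrt2-1)J(1-y)>1-2y+\sqrt2L(y)\ge1.$$

*Case $x=\frac12$, $u<\frac14$.* Let $t=\Phi^{-1}(\frac{16}{29})\ge\frac3{58}\sqrt{2\pi}$. Then

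$$J'(\tfrac12)=\frac{16}{29}\cdot\frac t{\varphi(t)}\ge\frac{48\pi}{841}>0.179.$$

Since $(J^2)''\ge-3.9$, we get

$$J(\tfrac12+u)^2+4u^2\ge\tfrac14+0.179u+2.05u^2.$$

With $p=\frac12-2u^2$,

$$\big(1-Q(\tfrac12-u)\big)^2=(1-p+\kappa pu)^2\le\tfrac14+2u^2+4u^4+0.115u+0.014u^2.$$

As $4u^4\le0.0625u$, we conclude that $\sqrt{J(\frac12+u)^2+4u^2}+Q(\frac12-u)>1$. ∎

Let $\chi:\mathbb R\to\mathbb R$ be concave, with $\chi(0)=0$ and all slopes in $[\frac12,2]$. Call $A$ *$\chi$-good* if it is empty or

$$\mathbf E_A\,\chi\big(\sqrt{h_A}-\sqrt{k(|A|)}\big)\ge0.$$

By Lemma 6, a set is $\chi$-good if its compression is.

**Lemma 14.** Suppose that $k\ge\frac12$ and $|A_0|\le2^{-40}x$. If $A_0$ and $A_1$ are $\chi$-good, then so is $A$.

*Proof.* Let $k_1=k(|A_1|)\ge k-1$ and $\rho=\sqrt{k_1/(k_1+1)}$. On $A_1$, (6) and Cauchy–Schwarz give

$$\sqrt{h_A(1,\cdot)}-\sqrt k\ \ge\ \sqrt{h_A(1,\cdot)}-\sqrt{k_1+1}\ \ge\ \rho\big(\sqrt{h_{A_1}}-\sqrt{k_1}\big)-\frac{\mathbf 1_{A_0}}{\sqrt k}.$$

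Since $\chi(\rho t)\ge\rho\chi(t)$, the upper section contributes at least $-2|A_0|/\sqrt k$ to $2\mathbf E[\mathbf 1_A\chi(\sqrt{h_A}-\sqrt k)]$. The lower section contributes at least

$$\tfrac12|A_0|\big(\sqrt{k+40}-\sqrt k\big)\ge2|A_0|/\sqrt k.\qquad∎$$

**Proof of (a).** Fix a sufficiently small absolute $\eta\le2^{-40}$, and take $\eta_0$ from Lemma 13. We prove (a) in the larger range $0<x\le\frac12+\eta_0$. That is, we show that these sets are $\chi$-good for $\chi(t)=t-c|t|$.

Assume that $A$ is shifted, and induct on $n$. Put

$$\mathcal D=T(A)-L(x),\qquad U=\mathbf E\big[\mathbf 1_A(\sqrt k-\sqrt{h_A})_+\big]\le L(x).$$

Then $\mathbf E[\mathbf 1_A|\sqrt{h_A}-\sqrt k|]=\mathcal D+2U$. So $A$ is $\chi$-good if $\mathcal D\ge c'U$ and $c\le c'/(c'+2)$.

If $|A_0|\ge\eta x$, Lemma 13 gives $\mathcal D\ge\eta_0U$. If $|A_0|<\eta x$, there are three cases.

1. If $|A_1|\le\frac12+\eta_0$, use the induction hypothesis and Lemma 14.

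2. If $\frac12+\eta_0<|A_1|<1-4\eta$, then $x\in[\frac14+\frac{\eta_0}2,\frac12-\eta]$. So (A) gives $\mathcal D\ge c'L(x)\ge c'U$.

3. If $|A_1|\ge1-4\eta$, put $s=|A_0|+1-|A_1|\le5\eta$. By (10), (2) and subadditivity of $L$,
$$2T(A)\ge1-s+(\sqrt2-1)L(s).$$
Since $|x-\frac12|\le s/2$, we have $L(x)\le\frac12+Cs$. By (6), $U\le\sqrt k\,|A_0|+(\sqrt k-1)_+\le Cs$. As $L(s)/s\to\infty$ when $s\to0$, we get $\mathcal D\ge U$ if $\eta$ is small enough. ∎

## 6. Proof of Theorem 2(b)

We again allow $|A|\le\frac12+\eta_0$. Part (b) is an analogue of Ellis's stability theorem for the edge boundary [E]. We undo the compressions one at a time, using a local estimate to stop errors from accumulating. A scheme of this kind is used by Keevash and Long [KL].

Put $\Omega_k(t)=t\sqrt k\,\big(\sqrt{k+\log(e/t)}-\sqrt k\big)$. For $k\ge\frac12$ this function is increasing and subadditive on $[0,1]$, and $ct\le\Omega_k(t)\le\frac12$.

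Let $\varepsilon=\sqrt k\,\Delta(A)$. We must show $\Omega_k(\delta)\le C\varepsilon$. So we may assume that $\varepsilon$ is smaller than a suitable absolute constant.

Let $m\ge1$ be an integer minimizing $|\sqrt m-\sqrt k|$. Fix a chain of compressions from $A$ to a shifted set. By Lemma 6 and part (a), we have $|m-k|\le C\varepsilon$, and every set $E$ in the chain satisfies

$$2^m\sqrt m\ \mathbf E\big[\mathbf 1_E|\sqrt{h_E}-\sqrt m|\big]\le C\varepsilon.\tag{11}$$

Below, $S$ denotes a subcube of codimension $m$. We use two facts repeatedly. A point outside $S$ has at most one neighbour in $S$. The function $f(t)=(\sqrt t-\sqrt m)_+$ is nondecreasing and $\frac1{2\sqrt m}$-Lipschitz.

*Step 1: densities in faces.* Let $F\subset S$ be a subcube with $|F|\ge|S|/2$, and let $\theta$ be the density of $E$ in $F$. Suppose that $X$ contains every point of $E\setminus S$ adjacent to $E\cap F$. We claim that

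$$\Omega_m(\theta^*)\le C(\varepsilon+2^m|X|).\tag{12}$$

On $E\cap F$ we have $h_E\ge m+h'-e$. Here $h'$ is the boundary function of $E\cap F$ inside $F$, and $e$ counts neighbours in $X\setminus S$. Thus

$$f(h_E)\ge\sqrt{m+h'}-\sqrt m-\frac e{2\sqrt m},\qquad\mathbf E[e\mathbf 1_F]\le|X|.$$

Lemma 7 and (11) give (12).

*Step 2: the local estimate.* We claim that

$$2^m|E\triangle S|\le\tfrac18\quad\Longrightarrow\quad\Omega_m(2^m|E\triangle S|)\le C_2\varepsilon.\tag{13}$$

Let $E'=E\setminus S$ and $t=2^m|E'|$. On $E'$ we have $h_E\ge h_{E'}-1$. By (11) and $T(E')\ge L(|E'|)$,

$$C\varepsilon\ge t\Big(\sqrt m\big(\sqrt{m+k(t)}-\sqrt m\big)-\tfrac12\Big)\ge c\,\Omega_m(t),$$

where we used $k(t)\ge3$. In particular $t\le C\varepsilon$. Now (12), with $F=S$ and $X=E'$, gives $\Omega_m(2^m|S\setminus E|)\le C\varepsilon$. Subadditivity gives (13).

*Step 3: the shifted set.* Let $E$ be the last set in the chain, and let $S=\{z_1=\dots=z_m=1\}$. For $z\in E\setminus S$, change its first zero, in position $i\le m$, to a one. The resulting point $y\in E$ has $h_E(y)<i$, because its $i$th one is not pivotal. The pair $(y,i)$ determines $z$. Hence, by (11),

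$$|E\setminus S|\le\mathbf E[\mathbf 1_E(m-h_E)_+]\le C\varepsilon2^{-m}.$$

Since $|m-k|\le C\varepsilon$, also $|S\setminus E|\le C\varepsilon2^{-m}$. So (13) applies to $E$.

*Step 4: undoing a compression.* Suppose that $\Omega_m(2^m|E^\sigma\triangle S|)\le C_2\varepsilon$. Let $X$ be the union of $E^\sigma\triangle S$ and its image under $\sigma$. Then $2^m|X|\le C\varepsilon$. Every $\sigma$-orbit outside $X$ contains equally many points of $E$ and of $S$.

If $\sigma S=S$, then $E\triangle S\subset X$.

Otherwise $F=S\setminus\sigma S$ is a subcube with $|F|\ge|S|/2$. Outside $X$, the set $E$ lies between $S\cap\sigma S$ and $S\cup\sigma S$, and it contains exactly one of $z,\sigma z$ for each $z\in F$.

We check the hypothesis of Step 1. Suppose that $y\in E\setminus(S\cup X)$ is adjacent to $z\in E\cap F$. Then $y\in\sigma F$. If $\sigma$ is a transposition, there are no edges between $F$ and $\sigma F$. If $\sigma$ is a flip, then $y=\sigma z$, and this orbit contains two points of $E$. Both cases are contradictory.

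So (12) gives $\theta^*\le C\varepsilon$. In every case, $E$ is within $C\varepsilon2^{-m}$ of $S$ or of $\sigma S$. As $\varepsilon$ is small, (13) applies and restores the original constant $C_2$.

Backward induction along the chain gives $\Omega_m(2^m|A\triangle S|)\le C_2\varepsilon$ for some $S$. Since $|m-k|\le C\varepsilon$, this proves (b).

*Sharpness.* For $m\ge2$ and $l\ge1$, take

$$A=\{z_1=\dots=z_m=1\}\cup\{z_1=0,\ z_2=\dots=z_{m+l}=1\}.$$

Then $\delta=1/(2^l+1)$, and

$$\Delta(A)\le\delta(\sqrt{m+l}-\sqrt m)+\sqrt m-\sqrt k\le C\,\Omega_k(\delta)/\sqrt k.\qquad∎$$

## 7. Proof of Theorem 2(c)

We first treat sets close to a subcube. We then prove an inequality that controls mixtures of subcube-like and ball-like behaviour.

**Lemma 15.** For $m\ge1$ let $\psi_m(h)=\frac12\sqrt h+\frac12\sqrt{\min(h,m)}$. There is $\delta_m>0$ such that $\mathbf E\psi_m(h_A)\ge L(|A|)$ whenever $|A\triangle S|\le\delta_m$ for a subcube $S$ of codimension $m$.

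*Proof.* Let $a=|S\setminus A|$ and $a'=|A\setminus S|$. There are at most $2^na'$ edges between $A\cap S$ and $A\setminus S$, and $\psi_m$ is 1-Lipschitz on the integers. Apply Lemma 7 inside $S$, and (2) to $A\setminus S$. This gives

$$\mathbf E\psi_m(h_A)\ge\sqrt m(2^{-m}-a)+\frac a{2\pi}\big(\sqrt{k(a)}-\sqrt m\big)+\tfrac12L(a')-2a'.$$

On the other hand, $L(|A|)\le\sqrt m\,2^{-m}+C_m(a+a')$. The superlinear terms dominate when $a$ and $a'$ are small. ∎

**Lemma 16.** Let $g$ be a $[0,1]$-valued random variable with mean $x\in(0,\frac12]$. Then

$$\mathcal J(g):=\frac1{L(x)}\int_0^1b\big(\mathbf P(g>s)\big)\,ds+\frac{\mathbf EG(g)}{G(x)}\ge1.$$

Equality holds only if $g$ is almost surely constant or almost surely $\{0,1\}$-valued.

*Proof.* The functional $\mathcal J$ is strictly concave in the law of $g$. Every law with mean $x$ is a mixture of laws with mean $x$ supported on at most two points. So it suffices to treat such laws.

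Let $g$ equal $x+(1-p)t$ with probability $p\in(0,1)$, and $x-pt$ otherwise, where $t\ge0$. For fixed $p$, $\mathcal J$ is strictly concave in $t$ and equals 1 at $t=0$. It therefore suffices to consider the largest admissible $t$. If $p=x$, then $g$ is $\{0,1\}$-valued and $\mathcal J=1$.

If $p>x$, the values are $0$ and $s=x/p$. By Lemma 5(i) and $k(x)\ge\max(1,k(p))$,

$$\mathcal J=\frac{b(p)/p}{\sqrt{k(x)}}+\frac{G(s)/s}{G(x)/x}>\frac{k(p)}{k(x)}+\frac{k(s)}{k(x)}=1.$$

If $p<x$, the values are $s=(x-p)/(1-p)$ and $1$. By Lemma 5(ii) and $L(p)/p>L(x)/x$,

$$\mathcal J=\frac{1-x}{1-p}\cdot\frac{L(p)}{L(x)}+(1-p)\frac{G(s)}{G(x)}>\frac{(1-x)p}{(1-p)x}+\frac sx=1.\qquad∎$$

The next proposition gives the optimal constant at every measure.

**Proposition 17.** For each $\varepsilon>0$ there is $H$ such that, whenever $x=|A|\in[\varepsilon,\frac12]$,

$$T(A)\ge L(x)+(1-\gamma(x))\,\mathbf E\big(\sqrt{h_A}-\sqrt H\big)_+.$$

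For no dyadic $x$ and no $H$ can the constant $1-\gamma(x)$ be increased.

*Proof.* Optimality follows from (9), since $\mathbf E(\sqrt{h_A}-\sqrt H)_+\ge T(A)-\sqrt H\,v(A)$.

Suppose that the inequality fails for every $H$. By Lemma 6 there are shifted sets $A_\nu$ with $|A_\nu|\in[\varepsilon,\frac12]$, and integers $H_\nu\to\infty$, such that

$$\mathbf E\phi_\nu(h_{A_\nu})<L(|A_\nu|),\qquad\phi_\nu(h)=\gamma_\nu\sqrt h+(1-\gamma_\nu)\sqrt{\min(h,H_\nu)},\tag{14}$$

where $\gamma_\nu=\gamma(|A_\nu|)$. Regard these sets as subsets of $\{0,1\}^{\mathbb N}$. Pass to a subsequence along which, for all $l$ and $j$,

$$|A_\nu|\to x,\qquad\mathbf E[\mathbf 1_{A_\nu}\mid\mathcal F_l]\to g_l,\qquad\mathbf P(h_{A_\nu}>j)\to p_j.$$

The bounded martingale $(g_l)$ converges to some $g$, and $\mathbf 1_{A_\nu}\to g$ weakly in $L^2$.

Let $w_j=\sqrt{j+1}-\sqrt j$. Since $T(A_\nu)$ is bounded, Fatou's lemma gives $\sum_jw_jp_j<\infty$. As $p_j$ is nonincreasing, it follows that $\sqrt j\,p_j\to0$.

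Put $W_l=\sum_{i\le l}w_{N_{i-1}}\epsilon_i$. For $H_\nu\ge l$, splitting (4) at $i=l$ gives

$$\mathbf E\phi_\nu(h_{A_\nu})\ge\mathbf E[\mathbf 1_{A_\nu}W_l]+\gamma_\nu\,\mathbf E\Lambda_{N_l}(A_\nu^{(l)}).\tag{15}$$

The level sets of $g_l$ are shifted. So by (4), the first term on the right converges to

$$\mathbf E[g_lW_l]=\int_0^1T(\{g_l>s\})\,ds\le L(x),\tag{16}$$

where the inequality follows from (14) and (15).

For the second term, note that $\mathbf Ev(A_\nu^{(l)})=\mathbf P(h_{A_\nu}>N_l)$. Lemma 9 therefore gives

$$\liminf_\nu\mathbf E\Lambda_{N_l}(A_\nu^{(l)})\ge\mathbf EG(g_l)-\sqrt l\,\big(p_{\lfloor l/3\rfloor}+\mathbf P(N_l\le l/3)\big)-C\,\mathbf E(N_l+1)^{-1/2}.$$

Both error terms tend to 0 as $l\to\infty$. Using $T\ge b$ from (2), we conclude that $\mathcal J(g)\le1$. By Lemma 16, two cases remain.

*Case 1: $g$ is constant.* Then $u_1(A_\nu)\to0$. For fixed $m\le H_\nu$, (4) and (5) give

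$$\mathbf E\sqrt{\min(h_{A_\nu},H_\nu)}\ge\sum_{i\le m}w_{i-1}\mathbf Eu_i\ge\tfrac12\big(u_1+\sqrt m\,\mathbf Eu_m\big).$$

Together with Lemma 11, this yields

$$\mathbf E\phi_\nu(h_{A_\nu})-L(|A_\nu|)\ge\frac{1-\gamma_0}2\big(u_1+\sqrt m\,\mathbf Eu_m\big)-C_\varepsilon\big(8^mu_1^3+\mathbf Eu_m\big).$$

Choose first $m$ large and then $\nu$ large. The right side is then nonnegative, contradicting (14).

*Case 2: $g$ is $\{0,1\}$-valued.* Then the $L^2$ norms converge, so $\mathbf 1_{A_\nu}\to g$ strongly. Also $\mathbf 1_{\{g_l>s\}}\to g$ in $L^1$ for every $s\in(0,1)$. By (16) and Fatou's lemma, some such $s$ satisfies

$$\liminf_lT(\{g_l>s\})\le L(x).$$

Apply Theorem 2(b) to these level sets. It was proved for measures up to $\frac12+\eta_0$. It shows that $x=2^{-m}$ for an integer $m$, and that $g$ is an $L^1$ limit of indicators of subcubes of codimension $m$.

Hence Lemma 15 applies to $A_\nu$ for large $\nu$. Since $\gamma_\nu\ge\frac12$, we have $\phi_\nu\ge\psi_m$ for large $\nu$. This contradicts (14). ∎

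**Proof of (c).** Let $\eta=2^{-40}$, and take $x_\eta$ from Lemma 12. Take $H$ from Proposition 17 with $\varepsilon=x_\eta$. Put $K=\sqrt H$ and $\chi(t)=t-(1-\gamma_0)(t-K)_+$. We show by induction on $n$ that every shifted $A$ with $x=|A|\le\frac12$ is $\chi$-good.

- If $x\ge x_\eta$, use Proposition 17 and $\gamma(x)\le\gamma_0$.
- If $0<x<x_\eta$ and $|A_0|\ge\eta x$, use Lemma 12 and $\chi(t)\ge t-(1-\gamma_0)t_+$.
- If $0<x<x_\eta$ and $|A_0|<\eta x$, both sections have measure at most $\frac12$, and Lemma 14 applies.

The constant is optimal by Proposition 17 at $x=\frac12$. ∎

## 8. Proofs of Theorem 1 and Corollary 4

**Proof of Theorem 1.** Write $2\beta=1-\varepsilon$ with $0<\varepsilon<1$, and put $s=\sqrt{h_A/k}\in[0,\sqrt n]$. Since $k\ge1$, parts (a) and (c) of Theorem 2 give, for every $t\in[0,1]$,

$$\mathbf E_A(s-1)\ge\mathbf E_AR(s),\qquad R(s)=tc|s-1|+(1-t)(1-\gamma_0)(s-1-K)_+.$$

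Inequality (1) says that $\mathbf E_As^{1-\varepsilon}\ge1$. So it follows if

$$s-s^{1-\varepsilon}\le R(s)\qquad\text{for }0\le s\le\sqrt n.\tag{17}$$

The left side is nonpositive for $s\le1$, and it is at most $\varepsilon s(s-1)$ for $s\ge1$. Taking $t=1$ and $\varepsilon\le c/\sqrt n$ proves that $\beta_n<\frac12$.

For large $n$, define $\varepsilon$ by $n^{-\varepsilon/2}=\gamma_0+C/\log n$, and take $t=(K+1)\varepsilon/c$. Then $0<\varepsilon\le1/\log n$, and (17) holds on $[0,K+1]$.

On $[K+1,\sqrt n]$ the left side of (17) is convex and the right side is affine. So it suffices to check $s=\sqrt n$. There (17) follows from

$$1-n^{-\varepsilon/2}\le(1-t)(1-\gamma_0)\Big(1-\frac{K+1}{\sqrt n}\Big),$$

which holds if $C$ is large enough. Hence

$$\beta_n\le\frac12+\frac{\log(\gamma_0+C/\log n)}{\log n}.$$

For the lower bound, let $m=\lceil n/2\rceil$ and $A=\{N_{2m-1}\ge m\}$. Then $|A|=\frac12$ and

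$$\mathbf Eh_A^\beta=m^\beta\binom{2m}m4^{-m}\le\frac{m^{\beta-1/2}}{\sqrt\pi}.$$

So (1) forces $\beta\ge\frac12+\log\gamma_0/\log m$. The two bounds give the stated expansion. ∎

**Proof of Corollary 4.** For the lower bound take $m=\lceil n/2\rceil$, $A=\{N_{2m-1}<m\}$ and $W=\{N_{2m-1}=m\}$. There are no edges between $A$ and $A'$, and $|W|\le(\pi m)^{-1/2}$. Thus $M_n\ge\sqrt{\pi n/8}$.

For the upper bound, let $n$ be large and put

$$n_1=\frac n2+\sqrt{2n\log n},\qquad M=\gamma_0\sqrt{n_1}+K+2=\sqrt{\pi n/8}+O(\sqrt{\log n}).$$

With $E=A^c$ we have $|\nabla(A,A')|+M|W|\ge\mathbf E\min(h_E,M)$. By Lemma 6, it suffices to bound the right side below by $\frac12$ for shifted $E$ of measure $\frac12$. For such $E$ we have $h_E\le N_n$, so Hoeffding's inequality gives $\mathbf P(h_E>n_1)\le n^{-4}$.

Let $\phi(h)=\sqrt h-(1-\gamma_0)(\sqrt h-1-K)_+$. Theorem 2(c) gives $\mathbf E\phi(h_E)\ge\frac12$. For integers $h\le n_1$ we have $\min(h,M)\ge\phi(h)+\frac12\mathbf 1_{h\ge2}$. Therefore

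$$\mathbf E\min(h_E,M)\ge\tfrac12+\tfrac12\mathbf P(h_E\ge2)-(\sqrt n+1)n^{-4}.$$

This suffices if $\mathbf P(h_E\ge2)\ge n^{-2}$.

Otherwise $T(E)\le\frac12+n^{-3/2}$. By Theorem 2(b), $E$ is then within $o(1)$ of a half-cube. Since $\min(h,M)\ge\psi_1(h)$ for integers $0\le h\le n$, Lemma 15 gives $\mathbf E\min(h_E,M)\ge\frac12$. ∎

## References

[B] S. G. Bobkov, *An isoperimetric inequality on the discrete cube, and an elementary proof of the isoperimetric inequality in Gauss space*, Ann. Probab. 25 (1997), 206–214.

[BIM] D. Beltran, P. Ivanisvili, J. Madrid, *On sharp isoperimetric inequalities on the hypercube*, arXiv:2303.06738.

[DIR] P. Durcik, P. Ivanisvili, J. Roos, *Sharp isoperimetric inequalities on the Hamming cube near the critical exponent*, arXiv:2407.12674.

[DIRX] P. Durcik, P. Ivanisvili, J. Roos, X. Xie, *Sharp isoperimetric inequalities on the Hamming cube II: The critical exponent*, arXiv:2602.20462.

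[E] D. Ellis, *Almost isoperimetric subsets of the discrete cube*, Combin. Probab. Comput. 20 (2011), 363–380.

[KL] P. Keevash, E. Long, *Stability for vertex isoperimetry in the cube*, J. Combin. Theory Ser. B 145 (2020), 113–144.

[KP] J. Kahn, J. Park, *An isoperimetric inequality for the Hamming cube and some consequences*, arXiv:1909.04274.

[S] M. R. Sampford, *Some inequalities on Mill's ratio and related functions*, Ann. Math. Statist. 24 (1953), 130–132.

[T] M. Talagrand, *Isoperimetry, logarithmic Sobolev inequalities on the discrete cube, and Margulis' graph connectivity theorem*, Geom. Funct. Anal. 3 (1993), 295–314.
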